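\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,tikz-cd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\cW}{\mathcal W}
\newcommand{\trop}{\mathrm{trop}}

\begin{document}
\title{Tropical mirror symmetry for abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dijkgraaf's theorem expresses the Hurwitz numbers of an elliptic curve by Feynman integrals on the mirror curve. We prove a two-dimensional version, in every genus and for every class of positive square. To a trivalent graph we attach a Feynman integral of self-dual gravity on a complex two-torus. We show that it converges and that the holomorphic limits of its Fourier coefficients count tropical curves of this combinatorial type. The sum over all graphs gives the reduced Gromov--Witten invariants of the mirror abelian surface. A Moyal deformation of the vertex gives the invariants with a $\lambda$-class.
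\end{abstract}
\maketitle

\section{Introduction}

Higher genus mirror symmetry predicts that the Gromov--Witten invariants of a Calabi--Yau manifold are holomorphic limits of Feynman integrals on its mirror \cite{BCOV,CL}. For elliptic curves this is a theorem of Dijkgraaf \cite{Dij}, extended to descendants by Li \cite{Li}. Following a proposal of Gross \cite{Gro}, B\"ohm, Bringmann, Buchholz and Markwig \cite{BBBM} gave a tropical explanation: the integral of a graph counts the tropical covers whose source is that graph. They point out that the link between tropical curves and integrals is not understood in general. Their method has been applied to $E\times\mathbb P^1$ \cite{BGM}, but the integrals there are still taken on an elliptic curve.

We establish the following triangle for abelian surfaces, with integrals taken on the mirror surface.
\[
\begin{tikzcd}[column sep=small,row sep=large]
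\text{reduced GW invariants}\arrow[rr,leftrightarrow,dashed,"\text{Theorem \ref{mirror}}"]\arrow[dr,leftrightarrow,"\text{Theorem \ref{corr}}"']&&\text{Feynman integrals}\arrow[dl,leftrightarrow,"\text{Theorem \ref{tms}}"]\\
&\text{tropical curves}&
\end{tikzcd}
\]
In dimension one the top arrow was known before its tropical proof. Here, as far as we know, both the top arrow and the right arrow are new. The propagator is the Green function of a flat complex two-torus. The vertex comes from Pleba\'nski's heavenly equation, the two-dimensional form of the Kodaira--Spencer equation. In the simplest case, the theorem says that the sum over graphs with $g$ loops produces the coefficients of the Bryan--Leung series
\[
g\Bigl(\sum_{n\ge1} n\sigma_1(n)y^n\Bigr)^{g-1},
\]
which count curves of genus $g$ through $g$ points. The right arrow holds for each graph separately.

The idea that Fourier modes of a propagator concentrate on tropical edges is due to Fukaya \cite{Fuk} and Kontsevich--Soibelman \cite{KS}. Chan, Leung and Ma carried it out for the trees of the Kodaira--Spencer equation \cite{CLM}. General finiteness results for holomorphic Feynman integrals are due to Wang \cite{Wan}. For graphs with loops we need estimates that are uniform in the tropical limit. Each Fourier coefficient is an infinite sum, with contributions from shrinking cycles, from contracted edges and from families of excess dimension. We control all three by one observation: the product of the vertex factors is the square of the Jacobian of the tropical evaluation map, also for real slopes. One copy of the Jacobian converts the Feynman integral into a count of curves. The other copy is Mikhalkin's multiplicity, and it suppresses the curves with flat vertices.

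The left arrow is essentially due to Nishinou \cite{Nis} and Blomme \cite{Bl1,Bl3}, who count trivalent curves in generic tori. Our integrals also count curves with edges of length zero, such as two curves glued at a crossing. These occur in divisible classes even for general point conditions. We therefore prove the version we need, by Blomme's method.

As in \cite{Dij,BBBM}, we define the B-model by explicit Feynman rules. We do not prove that these come from a quantization in the sense of \cite{CL}.

Section \ref{s-mirror} defines the invariants and integrals and states the main theorem. Section \ref{s-trop} introduces the tropical counts and states the other two arrows. In Section \ref{s-prop} we expand the integrals and prove their convergence, and in Section \ref{s-limit} we compute the holomorphic limit. Section \ref{s-mod} records the modular behaviour and an example. The Appendix contains the proof of the Correspondence Theorem.

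\section{Tropical mirror symmetry for abelian surfaces}

\subsection{Mirror symmetry for abelian surfaces}\label{s-mirror}

Vectors in $\R^2$ and $\C^2$ are rows, and $p\wedge p'$ is their determinant. We fix $g\ge2$ and put
\[
[x]=\frac2\hbar\sin\frac{\hbar x}{2}\in\mathbb Q[x][[\hbar]].
\]
All analytic statements are meant for each coefficient of the formal variable $\hbar$.

\begin{definition}[Gromov--Witten invariants]
For an ample curve class $\alpha$ on an abelian surface $A^\vee$, set
\[
N_{g,\alpha}(\hbar)=\sum_{j\ge0}\hbar^{2j}\int_{[\overline M_{g+j,g}(A^\vee,\alpha)]^{\rm red}}(-1)^j\lambda_j\prod_{i=1}^g{\rm ev}_i^*({\rm pt}).
\]
This series depends only on $\alpha^2=2n$ and the divisibility of $\alpha$. It is therefore defined for every class of positive square on a real four-torus. For primitive $\alpha$ we write $N_{g,n}$.
\end{definition}

We use two known formulas:
\begin{align}
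\sum_{n\ge1} N_{g,n}(\hbar)\,y^n&=g\Bigl(\sum_{k,l\ge1}l\,[k]^2y^{kl}\Bigr)^{g-1},\label{prim}\\
N_{g,\alpha}(\hbar)&=\sum_{k\mid\alpha}k^{4g-3}N_{g,n/k^2}(k\hbar).\label{mcf}
\end{align}
The first is proved in \cite{BL} for $\hbar=0$ and in \cite[Theorem 2]{BOPY} in general. (The latter fixes the linear system and $g-2$ points, which multiplies the count by $n/(g(g-1))$; see also \cite[\S1.2.3]{Bl3}.) The second is the multiple cover formula \cite{Bl3,BC}. It is used only to interpret our result for divisible classes.

\begin{definition}[Feynman graphs and flows]
A \emph{Feynman graph} is a connected trivalent graph $\Gamma$ of genus $g$. We orient its set $E$ of $3g-3$ edges and put $H=H_1(\Gamma,\Z)\subset\Z^E$. A \emph{flow} with values in a group $G$ is an element $k=(k_e)$ of $H\otimes G$.

For a flow with values in $\C^2$, let $m_v(k)$ be the determinant of two of the three outgoing values at the vertex $v$. It is defined up to sign, and $v$ is called \emph{flat} if $m_v(k)=0$. Set
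\[
\cW(k)=\prod_v m_v(k)\,[m_v(k)].
\]
For $t\in\R^E$, let $Q=Q_t$ be the form $\sum t_ex_e^2$ on $H$. For vector-valued flows we write $Q(k)=\sum t_e|k_e|^2$. By Kirchhoff's theorem,
\[
\Psi(t):=\det Q_t=\sum_{\Sigma}\prod_{e\notin\Sigma}t_e,
\]
where $\Sigma$ runs over the spanning trees.
\end{definition}

\begin{definition}[Feynman integrals]\label{d-int}
Let $A=\C^2/\Lambda$ be a complex torus with the standard metric. Let $\Lambda^*$ be the lattice of all $k\in\C^2$ with ${\rm Re}(k_1\lambda_1+k_2\lambda_2)\in\Z$ for all $\lambda\in\Lambda$. We define
\[
\theta(t)=\sum_{k\in H\otimes\Lambda^*}\cW(k/2)\,e^{-\pi Q_t(k)},\qquad
I_\Gamma(A)=\frac{g!}{\vol(A)^{2g-1}}\int_{\R_{>0}^E}\Psi(t)\,\theta(t)\,dt,
\]
and $\mathcal F_g=\sum_\Gamma I_\Gamma/|\Aut\Gamma|$, summed over the Feynman graphs of genus $g$.
\end{definition}

Since $\cW(k)=0$ as soon as some $k_e=0$, graphs with a bridge do not contribute. From now on $\Gamma$ has no bridge, and hence no edge from a vertex to itself.

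\begin{remark}
Definition \ref{d-int} is the Schwinger form of an integral over $A^{3g-2}$. Insert $g$ numbered bivalent vertices into $\Gamma$ in all ways that leave a tree as their complement. They are the mirrors of the point insertions, and each has weight $1/\vol(A)$. Put the Green function
\[
\frac1{\vol(A)}\sum_{k\in\Lambda^*\setminus0}\frac{e^{2\pi i\,{\rm Re}(k\cdot z)}}{\pi|k|^2}
\]
on each edge. At each trivalent vertex apply $(D'\wedge D'')[D'\wedge D'']$, where $D'$ and $D''$ denote $\frac1{2\pi i}\partial_z$ acting on two of the edges.

For $\hbar=0$ this is, up to normalization, the vertex of Pleba\'nski's equation $\Delta\phi=\det(\partial_a\partial_b\phi)$ \cite{Ple}. For general $\hbar$ it is Strachan's Moyal deformation \cite{Str}. In physics, self-dual gravity is the field theory of the topological string on a hyperk\"ahler surface \cite{OV,BV}. The factor $\Psi$ lowers the dimension of the loop integrals from four to two, as has been observed for this string at one loop \cite{CLN}. No proof below uses this remark.
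\end{remark}

Now let $\Lambda=\Z^2+\Z^2\tau$, where $\tau=X+iY$ is a complex $2\times2$ matrix with $\det Y>0$. The integrals are periodic in $X$, so they have Fourier expansions
\[
I_\Gamma=\sum_{\beta}c_{\Gamma,\beta}(Y)\,q^\beta,\qquad
\mathcal F_g=\sum_\beta c_{g,\beta}(Y)\,q^\beta,\qquad q^\beta=e^{2\pi i\tr(\beta\tau)},
\]
indexed by integer $2\times2$ matrices $\beta$.

The mirror $A^\vee$ is a real four-torus, fibred over the tropical torus $\TT_Y=\R^2/\Z^2Y$ with fibre $F=\R^2/\Z^2$. We regard $\beta$ as a class in $H_1(F)\otimes H_1(\TT_Y)\subset H_2(A^\vee,\Z)$. It is called a \emph{curve class on} $\TT_Y$ if $B=\beta Y$ is symmetric and positive definite. The classes that tropicalize to $\beta$ are the $\beta+mF$ with $m\in\Z$ \cite{Bl4}, and all have square $2\det\beta$. Their invariants are periodic in $m$ modulo the divisibility $D$ of $\beta$. We denote the mean by
\[
\overline N_{g,\beta}(\hbar)=\frac1D\sum_{m=0}^{D-1}N_{g,\beta+mF}(\hbar).
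\]
For primitive $\beta$ this is just $N_{g,\beta}(\hbar)$.

\begin{theorem}[Mirror Symmetry for abelian surfaces]\label{mirror}
The integrals $I_\Gamma$ converge absolutely. For every $g\ge2$ and every curve class $\beta$ on $\TT_Y$,
\[
\lim_{T\to\infty}\sqrt{T\tr(\beta Y)}\;c_{g,\beta}(TY)=\overline N_{g,\beta}(\hbar).
\]
\end{theorem}

Letting ${\rm Im}\,\tau$ tend to infinity in the coefficient of $q^\beta$ is the usual holomorphic limit. The square root reflects the reduced virtual class: one of the equations for a tropical curve in $\TT_Y$ is redundant.

\subsection{Labeled tropical curves}\label{s-trop}

In a basis of $H$, a flow $P\in H\otimes\R^2$ and a homomorphism $u\in\Hom(H,\R^2)$ are $g\times2$ matrices with rows $p_i$ and $u_i$. The product $P^\top u$ does not depend on the basis. The \emph{periods} of $P$ are the values
\[
(Q_tP)(\gamma)=\sum_e\gamma_et_ep_e,\qquad\gamma\in H.
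\]
Since $P^\top Q_tP=\sum t_e\,p_e^\top p_e$ is symmetric, $Q_tP$ lies in the hyperplane
\[
U_P=\Bigl\{u:\sum\nolimits_i p_i\wedge u_i=0\Bigr\},
\]
which we equip with the measure $d_Pu=\delta(\sum p_i\wedge u_i)\,du$. We write $t(\gamma)$ for the length of a simple cycle $\gamma$. The least such length is the \emph{girth}.

\begin{definition}[Labeled tropical curves]
A \emph{labeled tropical curve} of type $\Gamma$ and class $\beta$ in $\TT_Y$ consists of a flow $P\in H\otimes\Z^2$ without flat vertices, an element $W\in\Hom(H,\Z^2)$, lengths $t\in\R_{\ge0}^E$ of positive girth, and the position of one vertex, such that
\[
Q_tP=WY,\qquad P^\top W=\beta .
\]
These data define a balanced map $\Gamma\to\TT_Y$ with slopes $p_e$. Its \emph{multiplicity} is $\prod_v[\,|m_v(P)|\,]$, as in \cite{Mik,BG}. A \emph{marking} is a choice of a spanning tree and of $g$ numbered points, one on each remaining edge.

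Curves with edges of length zero are counted with a solid angle. Choose $u\in U_P$ at random with density proportional to $e^{-\pi Q_t^{-1}(u)}$. Let $\omega$ be the probability that $u=Q_{t'}P$ for some $t'\in\R^E$ with $t'_e>0$ whenever $t_e=0$.

For points $y_1,\dots,y_g\in\TT_Y$, add up $\omega$ times the multiplicity over all marked labeled curves whose marks map to these points. We define $N^\trop_{\Gamma,\beta}(Y)$ as the mean of this sum over $\TT_Y^g$.
\end{definition}

The lemmas below show that the sum is finite, and that $\omega=1$ when all lengths are positive.

\begin{theorem}[Correspondence Theorem]\label{corr}
For every curve class $\beta$ on $\TT_Y$,
\[
\sum_\Gamma\frac{N^\trop_{\Gamma,\beta}(Y)}{|\Aut\Gamma|}
=\sum_{k\mid\beta}k^{4g-4}N_{g,\det\beta/k^2}(k\hbar)=\overline N_{g,\beta}(\hbar).
\]
\end{theorem}

\begin{theorem}[Tropical Mirror Symmetry for abelian surfaces]\label{tms}
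For every Feynman graph $\Gamma$, the integral $I_\Gamma$ converges absolutely. For every curve class $\beta$ on $\TT_Y$,
\[
\lim_{T\to\infty}\sqrt{T\tr(\beta Y)}\;c_{\Gamma,\beta}(TY)=N^\trop_{\Gamma,\beta}(Y).
\]
\end{theorem}

Theorem \ref{mirror} follows by summing over $\Gamma$. We prepare the proofs with two lemmas on flows.

\begin{lemma}\label{cycle}
Let $P$ and $J$ be flows with values in $\R^n$ on a graph with lengths $t\ge0$ of positive girth. Suppose that every nonzero period of $J$ has norm at least $\rho$. If $p_e\ne0$, there is an oriented simple cycle $\gamma$ along which one coordinate of $P$ is at least $c|p_e|$, and
\[
|p_e|\le C\left(\frac{Q(P)+Q(J)}\rho+\sqrt{\frac{Q(P-J)}{t(\gamma)}}\right).
\]
The constants $c,C>0$ depend only on $n$ and the number of edges.
\end{lemma}

\begin{proof}
Take the coordinate in which $p_e$ has the largest absolute value. This real flow is a sum of at most $|E|$ positive multiples of simple cycles that follow its direction on every edge. Let $\gamma$ be the one that contributes most to $e$. Then $|(QP)(\gamma)|\ge c|p_e|\,t(\gamma)$.

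By Cauchy--Schwarz, $|(Q\zeta)(\gamma)|^2\le t(\gamma)Q(\zeta)$ for every flow $\zeta$. If $(QJ)(\gamma)=0$, apply this to $\zeta=P-J$. Otherwise
\[
c|p_e|\,t(\gamma)\,\rho\le|(QP)(\gamma)|\,|(QJ)(\gamma)|\le t(\gamma)\sqrt{Q(P)Q(J)}.\qedhere
\]
\end{proof}

For a labeled curve we may take $J=P$, and $Q(P)=\tr B$. This bounds $P$. As all $p_e$ are nonzero integer vectors, $t_e\le\tr B$, which bounds $W$. Hence only finitely many pairs $(P,W)$ occur, locally uniformly in $Y$.

\begin{lemma}\label{jac}
Let $P\in H\otimes\R^2$ have no flat vertex. Let $\Sigma$ be a spanning tree and $e_1,\dots,e_g$ the other edges. For $t\in\R^E$ and $y\in\R^2$, draw $\Sigma$ in the plane with edge vectors $t_ep_e$ and a fixed root at $y$. Put $\mu_i=p_{e_i}\wedge(\text{tail of }e_i)$. Then $(t,y)\mapsto(u,\mu)$, where $u=Q_tP$, is a linear isomorphism $\R^E\times\R^2\to U_P\times\R^g$, and
\[
d_Pu\,d\mu=\prod_v|m_v(P)|\,dt\,dy.
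\]
\end{lemma}

\begin{proof}
Cutting the $e_i$ gives a trivalent tree with $2g$ ends. The \emph{moment} of an oriented edge or end with slope $p$ is $p\wedge y'$, where $y'$ is any of its points. The outgoing moments at a vertex sum to zero.

We claim that the map from $y$ and the lengths in $\Sigma$ to any $2g-1$ of the end moments has determinant $\pm\prod m_v$. A change of root is unimodular, so let the root carry the omitted end. The other two moments at the root have determinant $\pm m_v$ in $y$. At each further vertex $v$, reached through an edge $e$, the sum of the two new moments is the moment of $e$. Either of them depends on the new variable $t_e$ with coefficient $\pm m_v$. The claim follows by induction.

Use the basis of fundamental cycles, so that $p_i=p_{e_i}$. Then $u_i-t_{e_i}p_i$ depends only on the lengths in $\Sigma$, and $p_i\wedge u_i$ is the sum of the moments of the two ends of $e_i$. Thus $du_i$ may be replaced by $dt_{e_i}\,d(p_i\wedge u_i)$, and the delta function removes one of the $2g$ moments.
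\end{proof}

Define a measure $\nu$ on the fibres of $t\mapsto Q_tP$ by $dt=d\nu\,d_Pu$. On each fibre, Lemma \ref{jac} gives
\begin{equation}\label{fibre}
d\mu=\prod_v|m_v(P)|\,d\nu\,dy .
\end{equation}
If the mark $y_i$ lies at distance $r_i\in[0,t_{e_i}]$ from the tail of $e_i$, then $dy_i=dr_i\,d\mu_i$. Integrate over the $r_i$ and over $y\in\TT_Y$, and sum over the trees and the numberings. This yields
\begin{equation}\label{volume}
N^\trop_{\Gamma,\beta}(Y)=\frac{g!}{(\det Y)^{g-1}}\sum_{(P,W)}\cW(P)\int_{t\ge0,\ Q_tP=WY}\omega\,\Psi\,d\nu ,
\end{equation}
where $P^\top W=\beta$ and $P$ has no flat vertex.

\subsection{The propagator}\label{s-prop}

Fix $\Gamma$, $Y$, a curve class $\beta$ and a power of $\hbar$. Thus $\cW$ is now a polynomial in the $m_v$ that is divisible by $\prod m_v^2$. Constants $c,C>0$ may depend on these data. We take $\tau=X+iTY$ with $T$ large, and let $f(t)$ be the coefficient of $q^\beta$ in $(T^2\det Y)^{-g}\Psi\theta$.

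\begin{proposition}\label{expand}
For $W\in\Hom(H,\Z^2)$, let $J=TQ^{-1}WY$. Let $\xi\in H\otimes\R^2$ be a random flow with density $\Psi e^{-\pi Q(\xi)}$. Then
\begin{equation}\label{f}
f(t)=\sum_{P^\top W=\beta}e^{-\pi Q(J-P)}\;\mathbb E\,\cW\Bigl(\frac{P+J+i\xi}2\Bigr),
\end{equation}
where $P$ runs over all of $H\otimes\Z^2$. In each term,
\begin{equation}\label{energy}
Q(P)+Q(J)=Q(J-P)+2T\tr B.
\end{equation}
\end{proposition}

\begin{proof}
The flows in $H\otimes\Lambda^*$ are $k=P-i\xi$, where $P$ and $K=PX^\top+T\xi Y^\top$ are integral. Apply Poisson summation in $K$, with dual variable $W$. The measure is $dK=(T^2\det Y)^gd\xi$, and the phase is
\[
\exp\bigl(2\pi i\tr(P^\top WX)+2\pi i\,Q(\xi,J)\bigr).
\]
Now shift $\xi$ to $\xi+iJ$, and use $Q(P,J)=T\tr(P^\top WY)$ and the symmetry $\xi\mapsto-\xi$.
\end{proof}

The sum \eqref{f} cannot be integrated term by term near short cycles. The next estimate takes the cancellations into account.

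\begin{proposition}\label{crude}
The integral $I_\Gamma$ converges absolutely, locally uniformly in $\Lambda$. Moreover,
\[
|f(t)|\prod_e t_e\le CT^C\,t_{\min}^{1/2}\,e^{-ct_{\max}/T^2}.
\]
\end{proposition}

\begin{proof}
The mean of a holomorphic polynomial over a centred complex Gaussian is its value at zero. Poisson summation in all variables therefore gives
\begin{equation}\label{pos}
\theta=\frac{\vol(A)^g}{\Psi^{2}}\sum_{\lambda\in\Hom(H,\Lambda)}\cW\bigl(\tfrac i2Q^{-1}\bar\lambda\bigr)\,e^{-\pi Q^{-1}(\lambda)} .
\end{equation}

Replace $X$ by $X-iaTY$ in both series for $\theta$. This replaces $\xi$ by $\xi+iaP$, and ${\rm Re}\,\lambda$ by ${\rm Re}\,\lambda-ia\,{\rm Im}\,\lambda$. The real parts of the two quadratic forms become
\[
(1-a^2)Q(P)+Q(\xi)\qquad\text{and}\qquad Q^{-1}({\rm Re}\,\lambda)+(1-a^2)Q^{-1}({\rm Im}\,\lambda).
\]
Hence $\theta(X+zTY)$ is holomorphic for $|{\rm Im}\,z|<1$. Shifting the Fourier integral to $a=1-1/T$, we find that the coefficient of $q^\beta$ in $\theta$ has absolute value at most $e^{2\pi\tr B}\sup_X|\theta(X-iaTY)|$. We bound this supremum in two ways.

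In the defining series, every nonzero term has $k_e\neq0$ on all edges. Then $|p_e|^2/T+|\xi_e|^2\ge c/T^2$, which gives the bound
\[
CT^C(1+t_{\min}^{-1})^C\,e^{-ct_{\max}/T^2}.
\]
In \eqref{pos}, Lemma \ref{cycle} with $P=J=Q^{-1}\lambda$ bounds the argument of $\cW$ by $CQ^{-1}(\lambda)$. This gives the bound
\[
CT^C(1+t_{\max})^C\,\Psi^{-2}.
\]
A shortest edge belongs to some spanning tree, so
\begin{equation}\label{psi}
\Psi^{-1}\prod_e t_e\le t_{\min}(1+t_{\max})^{|E|}.
\end{equation}
The stated inequality is a weighted geometric mean of the two resulting bounds for $|f|\prod t_e$, with a small weight on the first. The same argument with $T=1$ and $a=0$ applies to $\Psi\theta$ for any lattice, and it proves convergence.
\end{proof}

\subsection{The holomorphic limit}\label{s-limit}

We have $c_{\Gamma,\beta}(TY)=g!\,(T^2\det Y)^{1-g}\int f\,dt$. In view of \eqref{volume}, Theorem \ref{tms} amounts to
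\begin{equation}\label{goal}
\lim_{T\to\infty}T^{5/2-2g}\int f\,dt=\frac1{\sqrt{\tr B}}\sum_{(P,W)}\cW(P)\int_{t\ge0,\ Q_tP=WY}\omega\,\Psi\,d\nu .
\end{equation}

Put $\ell=\log T$, and write $a\lesssim b$ for $a\le C\ell^Cb$. By Proposition \ref{crude}, we may restrict the integral to
\[
T^{-C_0}\le t_e\le T^2\ell^2\qquad(e\in E)
\]
at the cost of an error $O(1)$, if $C_0$ is large enough.

In this range and for $R\ge1$, \eqref{energy} shows that at most $(TR)^C$ terms of \eqref{f} have $Q(J-P)\le R$. Their polynomial factors are at most $(TR)^C$. So the terms with $Q(J-P)>\ell^2$ are \emph{negligible}: the sum of their absolute values is smaller than any power of $T$.

\begin{proposition}\label{degenerate}
The following two parts of $\int f\,dt$ have absolute value $\lesssim T^{2g-5/2-1/6}$:
\begin{enumerate}
\item the integral over the region of girth at most $\sqrt T$;
\item in the region of larger girth, the terms for which $P$ has a flat vertex.
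\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: short edges.} Let $S$ be the subgraph of edges with $t_e\le1$. Let $H_S\subset H$ be its cycle lattice, $Q_S$ the restriction of $Q$, and $\Psi_S=\det Q_S$. Write $\perp$ for the $Q$-orthogonal projection away from $H_S$.

For a flow orthogonal to $H_S$, the cycle of Lemma \ref{cycle} has nonzero period, so it leaves $S$. In particular it has length at least $1$. Moreover, the values of such a flow on $S$ are bounded by a constant times its largest value outside $S$.

A term of \eqref{f} with $Q(J-P)\le\ell^2$ has $Q(J)\le CT$. The nonzero periods of $J$ have norm at least $cT$, so $W$ vanishes on $H_S$. We may thus keep exactly the terms with $W|_{H_S}=0$. For these, $J=J^\perp$, and the condition $P^\top W=\beta$ depends only on the coset of $P$ modulo $H_S\otimes\Z^2$. Poisson summation over a coset, as in \eqref{pos}, bounds its contribution by
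\[
\frac{e^{-\pi Q(J-P^\perp)}}{\Psi_S}\sum_{V\in\Hom(H_S,\Z^2)}e^{-\pi Q_S^{-1}(V)}\;
\mathbb E\left|\cW\Bigl(\frac{P^\perp+J+i\xi^\perp+iQ_S^{-1}V}2\Bigr)\right| .
\]
Up to a negligible error, we may assume that $Q(J-P^\perp)$, $Q(\xi^\perp)$ and $Q_S^{-1}(V)$ are at most $\ell^2$. There are $\lesssim1$ such $V$, and by Lemma \ref{cycle} the values of $Q_S^{-1}V$ are $\lesssim1$.

Choose $P$ in its coset with $|P-P^\perp|\le C$. Equation \eqref{energy} also holds for $P^\perp$, so Lemma \ref{cycle} gives $|P|\lesssim1$.

Choose powers of two $s_e\ge1$ with $s_e=1$ on $S$ and $s_e\le t_e\le2s_e$ elsewhere. Put $\|\zeta\|^2=Q_s(\zeta)$, let $\|\cdot\|_*$ be the dual norm, and define
\[
\epsilon_v=\sup\bigl\{|m_v(P+\zeta)|:\ \zeta\in H\otimes\R^2,\ \|\zeta\|\le1\bigr\}\lesssim1 .
\]
By the bounds above, the argument of $\cW$ is $P+\zeta$ for a complex flow with $\|\zeta\|\lesssim1$. All norms on quadratic polynomials in $2g$ variables are equivalent, so $|m_v(P+\zeta)|\lesssim\epsilon_v$. The coset therefore contributes $\lesssim\Psi_S^{-1}\prod\epsilon_v^2$.

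Let $t'$ agree with $t$ outside $S$ and have arbitrary entries in $[1,2]$ on $S$. For every flow $\zeta$,
\[
Q_{t'}(P,\zeta)-Q(J,\zeta)=\sum_{e\in S}(t'_ep_e-t_ep_e^\perp)\cdot\zeta_e-Q(J-P^\perp,\zeta).
\]
Hence $\|Q_{t'}P-TWY\|_*\le\ell^C$. The argument for \eqref{psi} applies to $S$ and gives $\int_{[0,1]^S}dt/\Psi_S\le C$. So both parts in the proposition are $\lesssim$ sums of quantities
\[
Z=\prod_v\epsilon_v^2\cdot\vol\Bigl\{t\in\prod_e[s_e,2s_e]:\ \|Q_tP-TWY\|_*\le\ell^C\Bigr\}.
\]
In part (1), $s$ has girth $\lesssim\sqrt T$. In part (2), $H_S=0$, so no terms were combined and $P$ has a flat vertex.

Suppose that $Z\ne0$. Evaluating $Q_tP-TWY$ on $P$ gives $|Q_t(P)-T\tr B|\lesssim\|P\|$, and thus
\[
cT\le\|P\|^2\le CT.
\]
As $P$ is integral, $s_e|p_e|\le CT$. Evaluating on simple cycles and using $s_e\lesssim T^2$ now gives $|W|\lesssim1$. There are thus only $\lesssim1$ triples $(s,P,W)$, and it suffices to bound a single $Z$.

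\emph{Step 2: perturbing the slopes.} For polynomials of bounded degree on a Euclidean unit ball, the supremum of a product is at least a constant times the product of the suprema. (This follows by compactness.) Hence there is a real flow $P'$ with
\[
\|P'-P\|\le1,\qquad\prod_v|m_v(P')|\ge c\prod_v\epsilon_v>0 .
\]
On the set defining $Z$, the vector $u=Q_tP'$ stays in a $\|\cdot\|_*$-ball of radius $\lesssim1$. The $d_{P'}u$-measure of this ball is $\lesssim\Psi(s)/\|P'\|\lesssim\Psi(s)T^{-1/2}$.

On the same set, $|p'_e|\lesssim1$ and $t_e|p'_e|\lesssim T$. If the root has position $|y|\le T$, all moments are therefore $\lesssim T$. By \eqref{fibre} for $P'$, the part of each fibre in this set has $\nu$-measure $\lesssim T^{g-2}/\prod\epsilon_v$. Altogether,
\begin{equation}\label{Z}
Z\lesssim T^{g-5/2}\,\Psi(s)\prod_v\epsilon_v .
\end{equation}

\emph{Step 3: power counting.} Let $E_0$ be the set of edges with $p_e=0$. A vertex meets zero, one or three of them. If it meets one, say $e$, then $\epsilon_v\lesssim s_e^{-1/2}$. If it meets three, then $\epsilon_v\le(s_es_{e'})^{-1/2}$ for any two of them, and so $\epsilon_v\le(s_es_{e'}s_{e''})^{-1/3}$. Also, $s_e\lesssim Ts_e^{1/2}$ on $E_0$ and $s_e\lesssim T$ elsewhere. Therefore
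\[
\prod_v\epsilon_v\lesssim\prod_{e\in E_0}s_e^{-2/3},\qquad\Psi(s)\lesssim T^g\prod_{e\in E_0}s_e^{1/2}.
\]
If $s_e\ge T$ for some $e\in E_0$, then \eqref{Z} gives the claim.

Otherwise all $s_e\lesssim T$. Let $\sigma\lesssim T$ be the girth of $s$. Each monomial of $\Psi$ contains an edge of a shortest cycle, so $\Psi(s)\lesssim T^{g-1}\sigma$. In part (1) this gives $Z\lesssim T^{2g-3}$.

In part (2), Lemma \ref{cycle} with $J=0$ and $\rho=\infty$ gives $|\zeta_e|\le C\sigma^{-1/2}\|\zeta\|$. A flat vertex thus has $\epsilon_v\lesssim\sigma^{-1/2}$, and again $Z\lesssim T^{2g-3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tms}]
It remains to treat the terms of \eqref{f} without flat vertices, on the set where the girth exceeds $\sqrt T$ and $Q(J-P)\le\ell^2$. There Lemma \ref{cycle} and \eqref{energy} give $|P|\le C$ and $t_e\le CT$. Since
\[
T|W(\gamma)Y|\le\sqrt{t(\gamma)Q(J)}\le CT,
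\]
the pairs $(P,W)$ lie in a finite set independent of $T$. By Lemma \ref{cycle} again, every flow satisfies $|\zeta_e|\le CT^{-1/4}Q(\zeta)^{1/2}$. So the expectation in \eqref{f} tends to $\cW(P)$ uniformly.

Fix $(P,W)$. As $B$ is symmetric, $WY\in U_P$. Choose a linear right inverse $R\colon U_P\to\R^E$ of $t\mapsto Q_tP$, and substitute
\[
t=T\bigl(t^0+T^{-1/2}R(u)\bigr),\qquad Q_{t^0}P=WY,\quad u\in U_P .
\]
Then
\[
dt=T^{2g-5/2}\,d\nu(t^0)\,d_Pu,\qquad Q(J-P)=Q_{t/T}^{-1}(u)\ge c|u|^2 .
\]
In particular $|u|\le C\ell$, so $t^0$ is bounded and dominated convergence applies.

The limit of the integrand is zero unless $t^0\ge0$. If $t^0(\gamma)=0$ for a cycle $\gamma$, it is zero for almost all $u$, because $Q_{t/T}^{-1}(u)\ge T|u(\gamma)|^2/t(\gamma)$. For the remaining $t^0$, the limit is $\cW(P)\,e^{-\pi Q_{t^0}^{-1}(u)}$ on the cone where $R(u)_e>0$ for all $e$ with $t^0_e=0$, and zero outside it.

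For almost every $t^0$, the vanishing coordinates vanish on the whole fibre. This cone is then the one in the definition of $\omega$. Finally,
\[
\int_{U_P}e^{-\pi Q_{t^0}^{-1}(u)}\,d_Pu=\frac{\Psi(t^0)}{\sqrt{Q_{t^0}(P)}}=\frac{\Psi(t^0)}{\sqrt{\tr B}} .
\]
This proves \eqref{goal}.
\end{proof}

\section{Modularity}\label{s-mod}

Definition \ref{d-int} does not use a basis of $\Lambda$. Each $I_\Gamma$ is therefore a function on the space $\mathrm{GL}_4(\Z)\backslash\mathrm{GL}_4(\R)$ of lattices in $\C^2$. A unitary matrix $h$ preserves $Q$ and multiplies every $m_v$ by $(\det h)^{-1}$. Hence the coefficient $I_{\Gamma,j}$ of $\hbar^{2j}$ satisfies
\[
I_{\Gamma,j}(\C^2/\Lambda h)=(\det h)^{-(4g-4+2j)}\,I_{\Gamma,j}(\C^2/\Lambda).
\]
By Theorem \ref{tms}, the counts of tropical curves of one combinatorial type are thus the leading terms of the Fourier coefficients of an automorphic function of weight $4g-4+2j$. This plays the role of the quasimodularity of single graphs in dimension one.

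\begin{example}
Let $g=2$ and $\hbar=0$. Let $\beta$ be primitive of determinant $n$, and let $Y$ be generic with $\beta Y$ symmetric and positive definite. Only the theta graph contributes, and it has $12$ automorphisms. Here $\cW(P)=(\det P)^4$. The fibre in \eqref{volume} is a point of mass $1/|\det P|$, at which $\Psi=n\det Y/(\det P)^2$. So a pair $(P,W)$ with positive lengths contributes $2n|\det P|$.

The pairs with $P^\top W=\beta$ form one $\mathrm{GL}_2(\Z)$-orbit for each divisor $|\det P|$ of $n$. By Selling reduction, each orbit contains $12$ pairs with positive lengths. The holomorphic limit is therefore $2n\sigma_1(n)$, in agreement with \eqref{prim}.
\end{example}

\section{Appendix: Correspondence theorem}

We prove Theorem \ref{corr} by showing that the tropical count is invariant and then computing it on a long thin torus. The wall-crossing argument follows \cite{GM,IM,Bl1}. The computation with twisted pearl diagrams follows \cite{Bl3}.

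Given a marked labeled curve, turn the marks into vertices, contract the edges of length zero and forget the identification with $\Gamma$. We call the result a \emph{curve} $C$. A \emph{resolution} of $C$ expands its vertices into trees so as to give a marked Feynman graph without flat vertices.

All resolutions of $C$ have the same $H$ and $P$. Fix lifts of the marks to the universal cover of $C$. The periods and the positions of these lifts give a point $z_C$ of $\mathcal U=U_P\times(\R^2)^g$. By Lemma \ref{jac}, the $4g-3$ lengths of any resolution, together with the position of one vertex, are linear coordinates on $\mathcal U$.

\begin{lemma}\label{local}
For generic $z\in\mathcal U$ near $z_C$, add the multiplicities of the resolutions of $C$ whose lengths are all positive at $z$. The sum $\deg C$ does not depend on $z$.
\end{lemma}

\begin{proof}
Along a generic path, at most one length of each resolution vanishes at a time. We group the resolutions according to the graph obtained by contracting this edge. There are two cases.

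\emph{A four-valent vertex appears.} Let $p_1,\dots,p_4$ be its outgoing slopes and $m_{ij}=p_i\wedge p_j$. Cut the graph at the marks. The moments $\mu_i$ of the four edges are sums of moments of ends. Thus they are the same functions on $\mathcal U$ for all three expansions of the vertex. If the new edge separates $1,2$ from $3,4$ and has length $t$, then
\[
t\,m_{12}m_{34}=\mu_1m_{23}+\mu_2m_{31}+\mu_3m_{12}.
\]
The right side is invariant under cyclic permutations of $1,2,3$. So the sign of $m_{12}m_{34}$ decides on which side of the wall this expansion occurs. Up to a common factor, the jump is
\[
[m_{12}][m_{34}]+[m_{23}][m_{14}]+[m_{31}][m_{24}].
\]
With $a=m_{12}$, $b=m_{23}$, $c=m_{31}$, this equals $[a][b-c]+[b][c-a]+[c][a-b]=0$.

\emph{A mark reaches a trivalent vertex.} Fix the periods and the other marks. By Lemma \ref{jac}, the curve still moves in a one-parameter family. Its moments change by multiples of the unique cycle that avoids the other marks. This cycle contains two of the three edges at the vertex, and these are the edges on which a resolution may place the mark. The moment of the third edge is constant, so the vertex moves along the line of that edge. By balancing, the first two edges sweep out opposite sides of this line. There is one curve on each side of the wall, and the two have equal multiplicity.
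\end{proof}

\begin{lemma}\label{inv}
For every $Y$ on which $\beta$ is a curve class and almost all points $y_1,\dots,y_g$,
\[
\sum_\Gamma\frac{N^\trop_{\Gamma,\beta}(Y)}{|\Aut\Gamma|}=\sum_C\frac{\deg C}{|\Aut C|},
\]
where $C$ runs over the curves of class $\beta$ through these points. This number $M_\beta(\hbar)$ is independent of $Y$ and of the points.
\end{lemma}

\begin{proof}
Let $(Y,y_1,\dots,y_g)$, with $y_i\in\R^2$, range over a relatively compact, convex, open set of admissible parameters. Finitely many types of marked labeled curves occur, where a type includes the lattice translates of the marks. The lengths of each type are linear functions of the parameters.

Every cycle contains a mark. The length of the cycle is a nonzero linear function that does not change when this mark slides along its edge, whereas the two adjacent lengths do change. Hence all lengths on a cycle vanish only in codimension at least two. We remove these loci. The complement is connected, and it contains almost all point configurations for each fixed $Y$.

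Let $x_0$ be a parameter in the complement and let $x$ be close to $x_0$. Every type that occurs at $x$ has nonnegative lengths and positive girth at $x_0$. So it resolves a curve $C_0$ over $x_0$. Compute $\deg C_0$ at a generic point of $\mathcal U$ very close to the point given by $x$. This shows that $\deg C_0$ is the sum of $\deg C$ over the partial expansions $C$ of $C_0$ that are curves over $x$. Dividing by $|\Aut C_0|$, we see that the right side is locally constant, and hence constant.

Now fix $Y$. For almost all points, the marks lie in the interiors of edges, and every vanishing length of a resolution is a function of the periods alone. Then $\omega$ is the probability that this resolution has positive lengths for the periods $WY+\varepsilon u$, with $\varepsilon>0$ small. The law of $u$ depends only on $C$. By Lemma \ref{local}, the sum of $\omega$ times the multiplicity over the resolutions of $C$ is therefore $\deg C$. Taking the mean over the points proves the equality.
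\end{proof}

\begin{proof}[Proof of Theorem \ref{corr}]
The number $M_\beta$ is unchanged when $\beta$ is multiplied on either side by an element of $\mathrm{SL}_2(\Z)$. So we may take
\[
\beta=\begin{pmatrix}d&b\\0&d'\end{pmatrix},\qquad
Y=\begin{pmatrix}L&-b/d\\0&1\end{pmatrix},\qquad
B=\begin{pmatrix}dL&0\\0&d'\end{pmatrix}.
\]
Take $L$ large. Choose generic points whose first coordinates in $\R/L\Z$ are more than $2dd'$ apart from each other and from $0$.

\emph{Floors.} Recall that $B=\sum t_e\,p_e^\top p_e$. A curve thus covers $\R/L\Z$ with degree $d$, and its nonhorizontal edges have total length at most $d'$. In a resolution, call the connected components of the union of these edges \emph{floors}. Every vertex lies on a floor, since none is flat.

A floor has width at most $dd'$, so it contains at most one mark. Each of its edges lies on a cycle in the floor, and each cycle contains a mark. Hence a floor is a single cycle with one mark. It has a constant vertical slope $k\ge1$ and winds $l\ge1$ times around the vertical circle. The sum of $kl$ over all floors is $d'$.

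Contracting the floors gives a \emph{diagram}. This is a connected tropical cover of $\R/L\Z$ of degree $d$, with edge weights $w_e$ and one vertex over each of the $g$ points. Each vertex is either a floor $v$, with numbers $(k_v,l_v)$, or a bivalent mark. No edge joins two bivalent marks, and the edges between floors form a spanning tree $\Sigma$ on the floors. The set of diagrams depends on $d$ and $d'$ but not on $b$.

\emph{The curves of a diagram.} Parametrize the floor $v$ by its height in $\R/l_v\Z$, using a fixed lift of the height of its mark. Each half-edge $a$ at $v$ is attached at some height $h_a\in\R/l_v\Z$. Multiplied by $k_v$, the horizontal coordinate of the floor is a piecewise linear function of the height, with integer slopes that jump by $\pm w_a$ at $h_a$. Such a function exists if and only if
\begin{equation}\label{abel}
\sum_{a\text{ at }v}\pm w_ah_a=0\quad\text{in }\R/l_v\Z ,
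\end{equation}
where the sign is positive for edges leaving to the right. The mark then determines the function. An edge $e$ that passes $n_e$ times over $0$ imposes
\begin{equation}\label{elev}
h_{\text{left end}}-h_{\text{right end}}=-n_eb/d\quad\text{in }\R/\Z ,
\end{equation}
where the heights of the bivalent marks are given. Conversely, every solution gives floors of width at most $dd'$, and hence a curve. Its class has entries $d,0,d'$ in the same places as $\beta$, and the symmetry of $B$ forces the last entry to be $b$.

These curves have no automorphisms. A resolution orders the half-edges that are attached at the same point of a floor. Their heights are determined by their moments, so exactly one ordering has positive lengths at a generic point of $\mathcal U$. Thus
\[
\deg C=\prod_v\prod_{a\text{ at }v}[k_vw_a].
\]

The unknown parts of the left sides of \eqref{abel} and \eqref{elev} define a homomorphism $h\mapsto(c_v,c_e)$ from a torus of dimension $2g-2$ to a torus of dimension $2g-1$. Let $\delta$ be the greatest common divisor of all $l_v$ and $w_e$. The image lies in the kernel of
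\[
\chi=\sum_vc_v-\sum_ew_ec_e\in\R/\delta\Z ,
\]
and this kernel is connected.

Omit the equation of one floor $v_0$ and solve along $\Sigma$ towards $v_0$. The remaining equations form an isogeny of degree
\[
l_{v_0}\prod_{e\in\Sigma}w_e\prod_vl_v^{{\rm val}(v)-1}.
\]
So the image is all of $\ker\chi$. On $\ker\chi$, forgetting $c_{v_0}$ has degree $l_{v_0}/\delta$. The prescribed values have $\chi=b$, because $\sum n_ew_e=d$ and the heights of the bivalent marks cancel. Consequently
\begin{equation}\label{diagrams}
M_\beta(\hbar)=\sum_{\text{diagrams with }\delta\mid b}\delta\prod_{e\in\Sigma}w_e\prod_v\Bigl(l_v^{{\rm val}(v)-1}\prod_{a\text{ at }v}[k_vw_a]\Bigr).
\end{equation}

\emph{Evaluation.} For $d=1$, a diagram is a circle of weight one with $g-1$ floors and one bivalent mark, which can be chosen in $g$ ways. Then \eqref{diagrams} is the coefficient of $y^{d'}$ in \eqref{prim}. Hence $M_\beta=N_{g,\det\beta}$ for every primitive $\beta$.

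In general, divide all $w_e$ and $l_v$ by $\delta$. This gives exactly the diagrams that contribute to the primitive class
\[
\begin{pmatrix}d/\delta&1\\0&d'/\delta\end{pmatrix}.
\]
If there are $r$ floors, then $\Sigma$ has $r-1$ edges and the valences of the floors sum to $2g-2$. The original summand is therefore the new one, evaluated at $\delta\hbar$ and multiplied by
\[
\delta^{1+(r-1)+(2g-2-r)+(2g-2)}=\delta^{4g-4}.
\]
This proves the first equality of Theorem \ref{corr}. The second follows from \eqref{mcf}, since a divisor $k$ of $\beta$ divides $\beta+mF$ for a proportion $1/k$ of the residues $m$.
\end{proof}

\end{document}
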